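\documentclass[a4paper,conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\finish}{\hfill$\square$\medskip}

\begin{document}

\title{Regions of exponential multistability in logistic networks with excitation type coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three logistic maps under mutual excitation have been seen numerically to display three coexisting period-2 cycles, followed by three invariant closed curves and three chaotic attractors [arXiv:0906.1907]. We prove that in networks of $N$ units this kind of multistability is exponential in $N$. For all-to-all coupling and every $N\ge3$, we find the exact threshold of the two-cluster cycles and decide which of them are born stable. We then treat every undirected network whose minimum degree is much larger than $\sqrt N$ and whose least eigenvalue satisfies an explicit bound. No symmetry is assumed. Almost every assignment of phases to the units gives an attractor: there are at least $(1-o(1))2^{N-1}$ period-2 cycles in a region ending at the coupling $p_H=1.1056\ldots$ and, given a spectral gap, as many invariant closed curves just beyond it. On a class including random networks, $2^{(1-o(1))N}$ attracting sets of positive entropy coexist with the cycles.
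\end{abstract}

\section{Introduction}

Waking and sleeping alternate in brains of very different sizes and wirings. This motivated L\'opez-Ruiz \emph{et al.} \cite{awake} to propose a network of logistic maps in which the growth rate of a unit increases with the activity of its neighbors. Whatever its topology, the network has a range of couplings where a silent state and a synchronized active state are both stable.

The active regime can itself be multistable. After studying two units \cite{two}, L\'opez-Ruiz and Fournier-Prunaret \cite{source} inspected numerically three units, each excited by the other two with strength $p$. They found three period-2 cycles for $0.93<p<1.04$, three invariant closed curves (ICC) of order 2 for $1.04<p<1.06$, and then three mode-locked or chaotic attractors. The later accounts \cite{brain,review} keep this numerical picture for a few units, and analyze only the synchronized states of a general network. It is natural to ask what the number three becomes in a large network, and whether it is only an effect of symmetry.

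For globally coupled systems, permutations of the units are known to produce very many attractors \cite{crowding,kaneko}, among them antiphase clusters with a constant mean field \cite{cosenza}. Aronson, Golubitsky and Krupa \cite{agk} described the two-cluster branches of a period doubling with permutation symmetry, and the role of the fraction $1/3$ in their stability. Without symmetry, Bramburger, Holzer and Williams \cite{bhw} continued stable steady states of a graphon equation to large networks. The states considered here are of another kind: their phases vary irregularly from unit to unit, exponentially many of them are controlled at once, and the networks need not approach any limit.

Section II introduces the model and its antiphase oscillation. Section III gives the regions of multistability, first for all-to-all networks of any size (Theorem \ref{t1}) and then for large networks of general topology (Theorem \ref{t2}, the main result). Conclusions are drawn in Section IV. No simulation is used, and the decimals in the proofs come from explicit formulas.

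\section{General Model}

Consider $N$ functional units on an undirected graph without loops. Unit $i$ has a set $V_i$ of $N_i\ge1$ neighbors, and its activity obeys \cite{awake}
\begin{equation}
x^i_{n+1}=p\,(3X^i_n+1)\,x^i_n(1-x^i_n),\qquad X^i_n=\frac1{N_i}\sum_{j\in V_i}x^j_n. \label{model}
\end{equation}
We write this as $x_{n+1}=F(x_n)$ and $X=Ax$. The eigenvalues of $A$ are $1=\lambda_1\ge\dots\ge\lambda_N\ge-1$. The smallest and largest degrees are $\delta$ and $N_{\max}$. In the \emph{turned on} state all units equal $x_+=(1+\sqrt{4-3/p})/3$.

A compact invariant set is called \emph{attracting} if it is asymptotically stable in the whole space $\mathbb R^N$. An \emph{order-2 ICC} is a pair of disjoint Lipschitz closed curves exchanged by $F$.

A \emph{pattern} is a vector $\sigma\in\{-1,1\}^N$. If every unit had equally many neighbors of each sign, the plane of states $m\one+d\sigma$ would be invariant, with the dynamics
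\begin{equation}
T(m,d)=p\,(3m+1)\,\big(m-m^2-d^2,\ (1-2m)d\big). \label{T}
\end{equation}
For $p>1$, define $r>3$ by $p=2r^2/(5r+3)$, and put
\[
\Delta=(r+1)(r-3),\quad m_*=\frac{r+1}{2r},\quad d_*=\frac{\sqrt\Delta}{2r},\quad \kappa=\frac3{5r+3},\quad t=\kappa(r+1).
\]
Then $p(3m_*+1)=r$, and $m_*\pm d_*$ is the 2-cycle of the logistic map of parameter $r$. Hence $T$ exchanges $e_*=(m_*,d_*)$ and $(m_*,-d_*)$.

The stability of this oscillation along a network mode of eigenvalue $\lambda\in[-1,1]$ will be governed by
\[
B_\lambda=\begin{pmatrix}t\lambda-1&-\sqrt\Delta\\(1+\kappa\lambda)\sqrt\Delta&1\end{pmatrix},\qquad \det B_\lambda=\Delta-1+t(r-2)\lambda .
\]
Its spectral radius is less than one exactly when $\det B_\lambda<1$ and both of the quantities
\[
1-\operatorname{tr}B_\lambda+\det B_\lambda=\Delta(1+\kappa\lambda),\qquad 1+\operatorname{tr}B_\lambda+\det B_\lambda=\Delta+t(r-1)\lambda
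\]
are positive. The first always is. The second is positive when $\lambda>-\Lambda(p)$, where
\begin{equation}
\Lambda(p)=\frac{(r-3)(5r+3)}{3(r-1)}. \label{Lambda}
\end{equation}
The determinant increases with $\lambda$, and
\begin{equation}
\det B_1-1=\frac{5r^3-4r^2-34r-21}{5r+3}. \label{cubic}
\end{equation}
For $r>3$ the numerator has positive derivative and one root, $r_H=3.2712\ldots$ It corresponds to $p_H=1.1056\ldots$, with $\Lambda(p_H)=0.770\ldots$ Thus $B_\lambda$ has spectral radius less than one for $-\Lambda(p)<\lambda\le1$ if $1<p<p_H$, and for $-\Lambda(p)<\lambda<1$ if $p=p_H$.

\section{Models with Excitation Coupling}

\subsection{Model of $N$ functional units with partial mutual excitation}

Let every unit be excited by all the others. The case $N=3$ is the new model of \cite{source}. Put
\[
c=\frac3{N-1},\qquad x_c=\frac{3-c+\sqrt{(3-c)^2+8(9-c)}}{2(9-c)},\qquad p_N=\frac1{(3x_c+1)(1-x_c)} .
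\]

\begin{theorem}\label{t1}
For every $N\ge3$ there is $\varepsilon_N>0$ such that, for $p_N<p<p_N+\varepsilon_N$:
\begin{itemize}
\item Every partition of the units into two clusters, of sizes $k$ and $N-k$, carries a period-2 cycle that branches from the turned on state at $p_N$.
\item This cycle is attracting if and only if $N/3\le k\le2N/3$.
\end{itemize}
Hence at least $\frac12\sum_{N/3\le k\le 2N/3}\binom Nk$ attracting period-2 cycles coexist.
\end{theorem}

For $N=3,\dots,8$ this number is $3,3,10,25,35,91$. For $N=3$ we obtain the three cycles of \cite{source}, with the exact threshold $p_3=(7\sqrt{249}-51)/64=0.9290\ldots$ This is a borderline case $k=N/3$. The cubic terms that give the general bound of \cite{agk} do not decide it, and the proof must go to fifth order.

\medskip\noindent\emph{Proof.} Write $x^i=x_++\xi^i$, and let $M$ be the mean of the $\xi^i$. Since $3X^i+1=3x_++1+(3+c)M-c\xi^i$, each $\xi^i$ is transformed by
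\[
h(\xi,M)=\tau\xi+a\xi^2+b\xi^3+M\phi(\xi),\qquad \phi(\xi)=\beta_0+\beta_1\xi+\beta_2\xi^2,
\]
where, with $x=x_+$,
\begin{gather*}
\tau=\frac{1-2x}{1-x}-\frac{cx}{3x+1},\qquad a=-\frac1{1-x}+pc(2x-1),\qquad b=pc,\\
\beta_0=\frac{(3+c)x}{3x+1},\qquad \beta_1=-p(3+c)(2x-1),\qquad \beta_2=-p(3+c).
\end{gather*}
We have $d\tau/dp<0$. The equation $\tau=-1$ reads $(2-3x)(3x+1)=cx(1-x)$, that is, $x=x_c$ and $p=p_N$. As $0<c\le3/2$, comparing its two sides at $5/8$ and $2/3$ gives $5/8<x_c<2/3$, and so $p_N<1$. Therefore, at $p_N$,
\begin{equation}
0<\beta_0<1,\quad \beta_1<0<b,\quad -\tfrac92<\beta_2<0,\quad a<-\tfrac{13}6,\quad K:=a^2+b>\tfrac92. \label{signs}
\end{equation}

\emph{The cluster plane.} Let a fraction $\alpha=k/N\le1/2$ of the $\xi^i$ equal $y$, and the rest equal $z$. With $u=y-z$ and $q=\alpha(1-\alpha)$, one iteration gives
\begin{align}
M_1&=(\tau+\beta_0)M+aqu^2+bq(1-2\alpha)u^3+O(M^2+|M|u^2), \label{M1}\\
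u_1&=u\big[\tau+a(1-2\alpha)u+(2a+\beta_1)M+b(1-3q)u^2+O(M^2+|Mu|)\big]. \label{u1}
\end{align}
At $p_N$ the multipliers are $-1$ and $\beta_0-1\in(-1,0)$. The center manifold is $M=aqu^2/(2-\beta_0)+O(u^3)$. On it $u_1=-u+f_2u^2+f_3u^3+\cdots$, with
\[
f_2^2+f_3=a^2(1-2\alpha)^2+b(1-3q)+\frac{aq(2a+\beta_1)}{2-\beta_0}>0 .
\]
So the flip is supercritical \cite{kuznetsov}. For $p$ slightly above $p_N$ there is a 2-cycle, attracting within the plane, along which $p-p_N$, $M$ and $M_1$ are $O(u^2)$. We take its point with $u>0$.

\emph{Perturbations that split a cluster.} Let $g(\xi)=h(h(\xi,M),M_1)$. The remaining multipliers are $g'(y)$, repeated $k-1$ times, and $g'(z)$, repeated $N-k-1\ge1$ times. At $p=p_N$ and $M=M_1=0$,
\[
g(\xi)-\xi=\xi^3U_0(\xi),\qquad U_0(\xi)=-2K+aK\xi+b(3b-a^2)\xi^2+O(\xi^3).
\]
By the Weierstrass preparation theorem, $g(\xi)-\xi$ is the product of a negative analytic factor $U$ and a cubic $\xi^3-\Sigma\xi^2+\cdots$, where $\Sigma=\Sigma(p,M,M_1)$ is analytic and vanishes at the bifurcation point. Two roots of the cubic are $y$ and $z$. The third is $v=\Sigma-y-z=(2\alpha-1)u+O(u^2)$. Hence
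\begin{align*}
g'(y)-1&=U(y)\,u\,(y-v),& y-v&=(2-3\alpha)u+O(u^2)>0,\\
g'(z)-1&=U(z)\,u\,(v-z),& v-z&=(3\alpha-1)u+O(u^2).
\end{align*}
The cycle is attracting if $v>z$ and unstable if $v<z$. This settles every $\alpha\neq1/3$.

\emph{The case $\alpha=1/3$.} Now $y+2z=3M$, so $v-z=\Sigma(p,M,M_1)-3M$. The local diffeomorphism $h(\cdot,M)$ conjugates $g$ to the return map at the other point of the cycle. It sends $v,z$ to points $v_1,z_1$ that satisfy both
\[
v_1-z_1=\Sigma(p,M_1,M)-3M_1\qquad\text{and}\qquad v_1-z_1=(-1+O(u))(v-z).
\]
Subtraction gives
\begin{equation}
(2+O(u))(v-z)=(D-3+O(u^2))(M-M_1), \label{vz}
\end{equation}
where $D=(\partial_M-\partial_{M_1})\Sigma$ at the bifurcation point. Writing (\ref{M1}) at both points of the cycle and using (\ref{u1}), we find
\[
\beta_0(M-M_1)=-2Kq(1-2\alpha)u^3+O(u^4)<0 .
\]
To compute $D$, put $h_0=h(\cdot,0)$. At the bifurcation point, $(\partial_M-\partial_{M_1})g$ equals
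\[
\psi=(h_0'\circ h_0)\,\phi-\phi\circ h_0=-2\beta_0-2a\beta_0\xi+\big[(2a^2+3b)\beta_0-3a\beta_1-2\beta_2\big]\xi^2+O(\xi^3).
\]
Differentiating the Weierstrass factorization shows that $-D$ is the coefficient of $\xi^2$ in $\psi/U_0$. By (\ref{signs}),
\[
D=\frac1{2K}\Big[\beta_0a^2\Big(\frac12+\frac{4b}K\Big)-3a\beta_1-2\beta_2\Big]<\frac{4K+9}{2K}<3 .
\]
Then (\ref{vz}) gives $v>z$, and the cycle is attracting. Different partitions give different cycles because $u\ne0$. \finish

\subsection{Models of many functional units with general topology}

We now return to (\ref{model}) on a general graph.

\begin{theorem}\label{t2}
Fix $\ell\ge0$ and $0\le\ell'<1$. In each case below there is a constant $C$, depending only on $p$, $\ell$ and $\ell'$, such that the statement holds for every network with $\lambda_N\ge-\ell$.
\begin{itemize}
\item[(i)] For $1<p<p_H$ and $\ell<\Lambda(p)$, there are at least $(1-CN/\delta^2)\,2^{N-1}$ attracting period-2 cycles.
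\item[(ii)] For $p_H<p<p_H+\varepsilon$, $\ell<\Lambda(p_H)$ and $\lambda_2\le\ell'$, there are at least $(1-CN/\delta^2)\,2^{N-1}$ pairwise disjoint attracting order-2 ICC. Here $\varepsilon>0$ depends only on $\ell$ and $\ell'$.
\item[(iii)] For $1.09\le p\le1.10$ and $\ell<\Lambda(p)$, choose any unit $o$ and put
\[
\chi=\max_{i\ne o}\frac{|V_i\cap V_o|}{N_i},\qquad \omega=\frac{N+\chi N_{\max}^2}{\delta^2}.
\]
Besides the cycles of (i), there are at least $(1-C\omega)\,2^{N-1-N_o}$ pairwise disjoint attracting sets, each of topological entropy at least $\frac14\log2$. This number is $2^{(1-o(1))N}$ when $\omega\to0$.
\end{itemize}
\end{theorem}

For large all-to-all networks, $\lambda_2=\lambda_N=-1/(N-1)$, so (i) covers every fixed $p\in(1,p_H)$ and (ii) applies. The same holds, with probability tending to one, for random networks with link probability $\pi_N\gg N^{-1/2}$. Indeed, their degrees are asymptotic to $N\pi_N$ and their nontrivial eigenvalues tend to zero \cite{clv}. If also $\pi_N\to0$, Chernoff's bound gives $\chi\to0$, and (iii) applies too.

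The proof attaches one attractor to almost every pair $\pm\sigma$. Throughout, the constants $C$ and $C_n$ are independent of the network and of the pattern.

\medskip\subsubsection{Balanced patterns}

We use the inner product $(v,w)=\delta^{-2}\sum_iN_iv^iw^i$, its norm $|v|_2$, and $\|v\|=\max(|v|_2,|v|_\infty)$. The matrix $A$ is self-adjoint of norm one, and so is $S=\operatorname{diag}(\sigma)$. By the Cauchy--Schwarz inequality,
\[
|(Av)^i|\le\frac{\delta|v|_2}{N_i}\Big(\sum_{j\in V_i}\frac1{N_j}\Big)^{1/2}\le|v|_2 .
\]
Hence, with products of vectors taken entry by entry,
\begin{equation}
\|Av\|\le|v|_2,\qquad \|vw\|\le|v|_\infty\|w\|. \label{norms}
\end{equation}
For $0<\eta<1$, call $\sigma$ \emph{$\eta$-balanced} if $\|A\sigma\|\le\eta$ and the operator norm $|ASA|_2$ is at most $\eta$.

\begin{lemma}\label{l1}
The fraction of patterns that are not $\eta$-balanced is at most $5N/(\eta^4\delta^2)$.
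\end{lemma}

\noindent\emph{Proof.} For independent uniform signs,
\[
\mathbb E|A\sigma|_2^2=\frac N{\delta^2},\qquad \mathbb E\sum_i\big((A\sigma)^i\big)^4\le\sum_i\frac3{N_i^2}\le\frac{3N}{\delta^2}.
\]
In an orthonormal basis of multiples of the coordinate vectors, $A$ has entries $(N_iN_j)^{-1/2}$ on the links. Its columns $a_j$ then have squared length at most $1/\delta$, and $ASA=\sum_j\sigma^ja_ja_j^{\top}$. The mean squared Frobenius norm of this matrix is $\sum_j|a_j|^4\le N/\delta^2$. Apply Markov's inequality three times. \finish

Identify $e=(m,d)$ with the state $m\one+d\sigma$, and write $F^n(e+w)=T^n(e)+H_n(e,w)$. Expanding (\ref{model}), we see that $H_1(e,w)$ equals $L(e)w$ plus terms that contain either a factor $A\sigma$ or at least two factors among $w$ and $Aw$. Here
\[
L(e)=p(3m+1)(1-2m-2dS)+3p\big(m-m^2-d^2+(1-2m)dS\big)A .
\]
Put $L_n(e)=L(T^{n-1}e)\cdots L(e)$. Suppose that $p$ and $e$ are bounded, $\|w\|\le\rho<1$, and $\sigma$ is $\eta$-balanced with $\eta\le\rho^2$. By (\ref{norms}) and induction on $n$,
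\begin{equation}
\|H_n-L_n(e)w\|\le C_n\rho^2,\qquad \|\partial_wH_n-L_n(e)\|+\|\partial_eH_n\|\le C_n\rho . \label{Hn}
\end{equation}

\begin{lemma}\label{l2}
Fix $p_0>1$ and a closed interval $I\subset[-1,1]$ containing $0$, on which $B_\lambda$ has spectral radius less than one at $p_0$. For every large $n$ there is $\eta_n>0$ with the following property. Let $\sigma$ be $\eta$-balanced, and let $\eta$, $|p-p_0|$ and $|e-e_*(p_0)|$ be at most $\eta_n$. Then $\|L_n(e)v\|\le\|v\|/8$ whenever $Av$ and $ASv$ lie in the sum of the eigenspaces of $A$ with eigenvalues in $I$.
\end{lemma}

\noindent\emph{Proof.} For fixed $n$, $L_n(e)$ is continuous in $(p,e)$ uniformly over networks and patterns. So it suffices to prove the bound $\|v\|/16$ at $p=p_0$ and $e=e_*$. There the vectors $v_j=L_j(e_*)v$ satisfy
\begin{equation}
v_{j+1}=D_jv_j+\big(t-(-1)^j\kappa\sqrt\Delta\,S\big)P_j,\qquad D_j=-1-(-1)^j\sqrt\Delta\,S, \label{rec}
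\end{equation}
where $P_j=Av_j$. Put $Q_j=(-1)^jASv_j$. Applying $A$ and $AS$ to (\ref{rec}) gives
\begin{equation}
\begin{aligned}
P_{j+1}&=(tA-1)P_j-\sqrt\Delta\,Q_j-(-1)^j\kappa\sqrt\Delta\,ASAv_j,\\
Q_{j+1}&=\sqrt\Delta\,(1+\kappa A)P_j+Q_j-(-1)^jt\,ASAv_j .
\end{aligned}\label{PQ}
\end{equation}
Apart from the last terms, which are $O(\eta|v_j|_2)$, this acts as $B_\lambda$ on each eigenspace of $A$. By compactness there is $0<\gamma<1$ with $|B_\lambda^j|\le C\gamma^j$ on $I$. Thus
\[
|P_j|_2\le(C\gamma^j+C_n\eta)|v|_2\qquad(j\le n).
\]
Moreover $D_{j+1}D_j=1-\Delta$ and $B_0^2=1-\Delta$. Hence a product of $j$ consecutive matrices $D_i$ is at most $C\gamma^j$ in both norms. Variation of constants in (\ref{rec}) gives
\[
|v_j|_2\le\big(C(j+1)\gamma^j+C_n\eta\big)|v|_2 .
\]
By (\ref{norms}), this also bounds $\|P_j\|$. A second variation of constants, now in the norm $\|\cdot\|$, gives $\|v_n\|\le(C(n+1)^2\gamma^n+C_n\eta)\|v\|$. Take $n$ large and then $\eta$ small. \finish

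\subsubsection{Period-2 cycles}

We prove (i). Take $I=[-\ell,1]$, so that Lemma \ref{l2} applies to every $v$, and fix a large even $n$. Let $\rho$ be small, and let $\sigma$ be $\eta$-balanced with $\eta=\rho^2$. By (\ref{Hn}), both $F^n$ and $F^{n+2}$ are contractions that send the ball $\|x-e_*\|\le\rho$ into the concentric ball of radius $\rho/4$. They commute, so they have the same fixed point $\bar x$. Then $F^2\bar x=F^2F^n\bar x=\bar x$, and the orbit of $\bar x$ is attracting.

The points $\bar x$ and $F\bar x$ lie within $C\rho$ of $m_*\one+d_*\sigma$ and $m_*\one-d_*\sigma$. For small $\rho$ the cycle therefore lies in $(0,1)^N$, has period 2, and determines the pair $\pm\sigma$. Lemma \ref{l1} completes the count. \finish

\subsubsection{Invariant closed curves}

We prove (ii). Let $G$ be $T$ followed by $d\mapsto-d$. Then $G^2=T^2$, $G(e_*)=e_*$ and $DG(e_*)=B_1$. At $p_H$ we have $3.27<r<3.28$, and hence
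\[
0.66<t<0.67,\qquad 0.15<\kappa<0.16,\qquad \Delta<1.2,\qquad \Delta(1+\kappa)=2-t,
\]
the last relation being $\det B_1=1$. The multipliers $\mu,\bar\mu$ cross the unit circle transversally, by (\ref{cubic}). Since $\mu+\bar\mu=t$, they are not roots of unity of order at most five. Under these conditions \cite{lanford}, a smooth $p$-dependent complex coordinate $\zeta$ brings $G$ to the normal form
\begin{equation}
\zeta\mapsto\mu\zeta\,(1+c_1|\zeta|^2)+O(|\zeta|^5). \label{nf}
\end{equation}

\emph{The bifurcation is supercritical.} We show that $\operatorname{Re}c_1<0$ at $p_H$, by a discrete form of the classical divergence criterion. Set $2m-1=(1+u)/r$ and $d^2=d_*^2\exp y$. Then $G$ becomes
\begin{gather*}
u_1=(1+\kappa u)W-(r+1),\qquad y_1=y+2\log[(1+u)(1+\kappa u)],\\
W=r+1-u-\tfrac12u^2-\tfrac12\Delta(\exp y-1),
\end{gather*}
with Jacobian determinant
\[
J=\kappa W-(1+u)(1+\kappa u)+\Delta\,\frac{1+\kappa+2\kappa u}{1+u}\,\exp y .
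\]
Let $\av f$ be the coefficient of $\zeta\bar\zeta$ in the Taylor series of $f$. By (\ref{nf}), $\av{f\circ G}=\av f$. A change of coordinates alters $\log J$ by a function of the form $f\circ G-f$, and the Jacobian of (\ref{nf}) is $1+4\operatorname{Re}c_1|\zeta|^2+O(|\zeta|^4)$. Hence
\[
4\operatorname{Re}c_1=\av{\log J}=\av J-\tfrac12\av{(J-1)^2}\le\av J .
\]
Scale $\zeta$ so that $\av{u^2}=2$. The identity $\av{f\circ G}=\av f$, for $f=y^2$, $y$ and $u$, gives in turn
\[
\av{uy}=-2(1+\kappa),\qquad \av u=\frac{1+\kappa^2}{1+\kappa}>0.86,\qquad \Delta\av{\exp y}=-2\big[(2-t)(\av u-\kappa)+1+2\kappa\big]<-4 .
\]
Therefore
\begin{align*}
\av J&=-[1+2\kappa+\Delta(1-\kappa)]\av u+\big(1+\tfrac\kappa2\big)\Delta\av{\exp y}-3\kappa+2\Delta(1-\kappa)(2+\kappa)\\
&<-0.86-4+4.8<0 .
\end{align*}

For $p$ slightly above $p_H$, put $\nu=|\mu|-1>0$. Following Lanford \cite{lanford}, write $\zeta=R(1+\sqrt\nu\,s)\exp(i\theta)$ with $R^2=\nu/((1+\nu)|\operatorname{Re}c_1|)$. On the annulus $|s|\le1$, and for each fixed even $n$, (\ref{nf}) gives
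\begin{equation}
T^n(\theta,s)=\big(\theta+n\theta_0,\ (1-2n\nu)s\big)+O(\nu^{3/2}) \label{annulus}
\end{equation}
in the $C^1$ norm, where $\theta_0$ depends only on $p$.

\emph{Passage to the network.} Let $\Pi$ be the orthogonal projection onto the span of $\one$ and $\sigma$. It takes the degree-weighted mean on each sign class, so it has norm one for both $|\cdot|_2$ and $|\cdot|_\infty$. In the coordinates $x=e+w$, with $\Pi w=0$,
\[
F^n(e,w)=\big(T^ne+\Pi H_n,\ (1-\Pi)H_n\big).
\]
If $\Pi v=0$, then $Av$ and $ASv$ are orthogonal to $\one$. So Lemma \ref{l2} applies to such $v$, with $p_0=p_H$ and $I=[-\ell,\ell']$.

We choose the constants in the following order. First fix a large even $n$. Then take $\varepsilon$ so small that, for $p_H<p<p_H+\varepsilon$, the lemma holds on the annulus for $n$ and $n+2$, and $\nu$ is as small as needed below. Having fixed $p$, take $\rho$ small and $\eta=\rho^2$.

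Consider the domain $\mathcal D=\{|s|\le1,\ \|w\|\le\rho\}$, and give $Y=(s,w)$ the norm $|Y|=\max(|s|,\|w\|/\sqrt\rho)$. By (\ref{Hn}) and Lemma \ref{l2}:
\begin{itemize}
\item the term $\Pi H_n$ changes (\ref{annulus}) by $O(\rho)$, and its derivatives in this norm by $O(\sqrt\rho)$;
\item the new $w$ satisfies $\|w\|\le\rho/2$, its derivative in $w$ is at most $1/2$, and its derivatives in $(\theta,s)$ are $O(\sqrt\rho)$.
\end{itemize}
Thus $F^n(\theta,Y)=(\theta+n\theta_0+\Theta,Z)$ maps $\mathcal D$ into its interior, with
\[
|\partial_\theta\Theta|,\ |\partial_Y\Theta|,\ |\partial_\theta Z|\le\nu/3,\qquad |\partial_YZ|\le1-\nu .
\]

A 1-Lipschitz graph $Y=\Gamma(\theta)$ in $\mathcal D$ is then mapped onto a graph of Lipschitz constant at most $(1-\nu+\nu/3)/(1-2\nu/3)=1$. The vertical distance from a point of $\mathcal D$ to such a graph is multiplied by at most $1-2\nu/3$ when both are iterated. So there is a unique invariant graph, which attracts $\mathcal D$ uniformly and equals $\bigcap_jF^{jn}\mathcal D$.

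The same holds for $F^{n+2}$. Both graphs equal $\bigcap_jF^{jn(n+2)}\mathcal D$, so this curve is invariant under $F^2$. It lies near $m_*\one+d_*\sigma$, and its image lies near $m_*\one-d_*\sigma$. We have obtained an attracting order-2 ICC that determines $\pm\sigma$, and Lemma \ref{l1} gives the count. \finish

\subsubsection{Chaotic attracting sets}

We prove (iii). The idea is to give the same phase to all the neighbors of $o$, which then feels a strong periodic forcing and has little effect in return. Reductions of one node to a driven map are used, in another setting, in \cite{pst}.

We may assume that $\omega$ is small. Then $\delta$ is large, since $1/\delta<\omega$. Delete $o$, and use the norms of the remaining network, whose matrix we call $\hat A$. The Rayleigh quotient shows that its least eigenvalue is at least $-\ell\delta/(\delta-1)$. So the proof of (i) applies to it, with a slightly larger $\ell$.

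Consider the $2^{N-1-N_o}$ patterns $\sigma=f+\tilde\sigma$, where $f$ is the indicator of $V_o$ and $\tilde\sigma$ has arbitrary signs outside $V_o$ and zeros on it. We have $|\hat Af|_\infty\le2\chi$, and so
\[
|\hat Af|_2^2\le2\chi\,(\hat Af,\one)=2\chi\,(f,\one)\le8\omega .
\]
The self-adjoint matrix $\hat A\operatorname{diag}(f)\hat A$ is nonnegative with row sums at most $2\chi$, so its norm is at most $2\chi$. The three moment bounds of Lemma \ref{l1} remain valid for $\tilde\sigma$. Hence all but a fraction $C\omega$ of these patterns are $\eta$-balanced. Fix one of them.

Restoring $o$, with $0\le x^o\le1$, adds to each iteration a vector supported on $V_o$ with entries $O(1/N_i)$. Its norm is $O(1/\delta+\sqrt{N/\delta^3})=O(\sqrt\omega)$. Let $\mathcal B$ be the product of the ball used in (i) with the interval $0.1\le x^o\le0.95$. Starting from $\mathcal B$, the other units stay within $C_n\rho$ of $m_*\one+(-1)^jd_*\sigma$ at the times $j\le n$, provided $x^o$ stays in its interval. So the logistic parameter of $o$ alternates between values within $O(\rho)$ of
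\[
r_\pm=r\pm3pd_*=r\pm\kappa r\sqrt\Delta .
\]
For $1.09\le p\le1.10$, $r_+$ increases from $3.731\ldots$ to $3.786\ldots$ and $r_-$ decreases from $2.730\ldots$ to $2.727\ldots$ The monotonicity holds because $\kappa r$ is increasing, $\kappa r>1/2$ and $d\sqrt\Delta/dr>2$ there. Hence, for small $\rho$, the parameter lies in $[3.73,3.79]$ at even times and in $[2.72,2.74]$ at odd times.

All these logistic maps send $[0.1,0.95]$ into its interior. After $n$ steps the other units are within $\rho/4+C_n\sqrt\omega<\rho$ of $e_*$. Thus $F^n$ maps $\mathcal B$ into its interior, and the orbit of $\bigcap_jF^{jn}\mathcal B$ is an attracting set.

For any parameters in the two ranges, four iterations starting at an even time give
\begin{align*}
x^o\in\{\tfrac13,\tfrac23\}&\ \to\ [0.8288,0.8423]\to[0.361,0.389]\to[0.86,0.95]\to[0,0.33],\\
x^o=\tfrac12&\ \to\ [0.9325,0.9475]\to[0.1353,0.173]\to[0.436,0.543]\to[0.668,1].
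\end{align*}
Call a path of states reached from $\mathcal B$ at an even time a \emph{crossing} if, along it, $x^o$ goes from one end of $[1/3,2/3]$ to the other without leaving this interval. By the intermediate value theorem, every crossing contains two subpaths whose images under $F^4$ are crossings, one in $x^o<1/2$ and one in $x^o>1/2$. On them $|x^o-1/2|$ exceeds a fixed positive constant, because values near $1/2$ are sent above $2/3$.

Starting from a segment in $\mathcal B$, we obtain $2^j$ orbits that are separated by this constant within $4j$ steps. So the entropy on the forward orbit of $\mathcal B$ is at least $\frac14\log2$. Entropy is carried by the nonwandering set \cite{walters}, which here lies in the attracting set.

No two of our patterns are opposite, so the attracting sets are disjoint. They do not contain the cycles of (i), since a balanced pattern of the full network is not constant on $V_o$. Finally,
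\[
N_o(\delta-1)\le\sum_{i\ne o}|V_i\cap V_o|\le\chi NN_{\max}
\]
gives $N_o\le2\omega N$, which proves the last assertion. \finish

\subsubsection{Limits of the period-2 region}

The bounds $p_H$ and $\Lambda(p)$ are the true stability limits of the cycles in (i). To see this, take $p>1$ and any fixed network. Replace each unit by a large class of copies, linked to all the copies of its neighbors. The nonzero eigenvalues do not change.

Suppose that a 2-cycle is uniformly close to $m_*\one\pm d_*\sigma$. Copies of the same sign obey the same scalar return map, of slope close to $1-\Delta\ne1$, so they coincide on the cycle. The cycle thus lies in an invariant subspace of fixed dimension, where the dynamics depends continuously on the proportions of signs in the classes. For almost all patterns these proportions tend to $1/2$.

When they equal $1/2$, we have $A\sigma=0$ and $ASA=0$. Then (\ref{PQ}) has no error term, and the multipliers include the eigenvalues of $B_\lambda^2$ for every nonzero eigenvalue $\lambda$ of $A$. Hence, if $p>p_H$ or $\lambda_N<-\Lambda(p)$, almost no pattern has an attracting 2-cycle near $m_*\one\pm d_*\sigma$.

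\section{Conclusions}

The coexistence of three period-2 cycles found in \cite{source} is the first case of a law that holds for all-to-all networks of every size. In large networks it does not rely on symmetry. Almost every choice of phases is retained by its own attractor, and the topology enters only through the minimum degree and the extreme nontrivial eigenvalues. Cycles and invariant closed curves occur in numbers at least $(1-o(1))2^{N-1}$. Under an additional condition on common neighbors, exponentially many chaotic attracting sets accompany the cycles.

Some questions remain open. For three units we have proved the onset of the cycles, but not their stability up to $p\approx1.04$ or the later regimes seen in \cite{source}. The sets in Theorem \ref{t2}(iii) have positive entropy, but we have not shown that their typical orbits have a positive Lyapunov exponent. We also do not know how far the condition $\delta\gg\sqrt N$ can be relaxed.

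\end{document}
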